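\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\XX}{\mathbb X}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Classification of transparent connections]
{A short proof of the classification of transparent connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paternain classified the transparent unitary connections over a closed
Anosov surface by means of a non-linear PDE on the unit circle bundle.
We give a short proof which starts from the closing lemma and classical
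elliptic theory. The regularity theory for the Liv\v sic equation is
replaced by a convexity inequality for an averaged Laplacian, and both
directions of the correspondence are read off from one commutator. We
also recover the local uniqueness theorem for the trivial connection.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a closed connected oriented surface of genus
$\mathtt g$ with Anosov geodesic flow, and $E\to M$ is a Hermitian
bundle of rank $n$. One calls a unitary connection on $E$
{\it transparent} when every closed geodesic has trivial holonomy. We
write $\mathcal T$ for the set of gauge classes of such connections. Our
purpose is to give simpler proofs of the two main theorems of Paternain
\cite{P1} about $\mathcal T$, and above all of his classification. The
survey \cite{P4} describes the inverse problems from which the subject
comes.

The first theorem isolates the trivial connection. Here $K$ is the
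Gaussian curvature, $F_\nabla$ is the curvature of $\nabla$ and $\star$
is the Hodge star.

\medskip

\noindent{\bf Theorem A} (Paternain). {\it Assume $K<0$. If a transparent
connection $\nabla$ on $M\times\C^n$ satisfies
$\pm i\star F_\nabla-K\,\Id>0$ at every point, for both signs, then it
lies in the gauge class of the trivial connection.}

\medskip

The classification takes place on the unit circle bundle $\pi:SM\to M$.
Let $X$ generate the geodesic flow, let $V$ generate the rotations
$v\mapsto e^{i\theta}v$ of the fibres, and put $H=[V,X]$. For
$c\in\mathfrak u(n)$, let $\mathcal H_c$ consist of the smooth
$f:SM\to\mathfrak u(n)$ which solve
\begin{equation}
H(f)+VX(f)=[X(f),f]
\label{eq:pde}
\end{equation}
and are {\it $V$-cohomologous} to $c$. The latter means that
$f=w^{-1}V(w)+w^{-1}cw$ for some smooth $w:SM\to U(n)$. The group $U(n)$
acts on $\mathcal H_c$ by conjugation.

\medskip

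\noindent{\bf Theorem B} (Paternain). {\it Assume that $c_1(E)$ is a
multiple of $2-2\mathtt g$, and take any $c\in\mathfrak u(n)$ such that
$e^{2\pi c}=\Id$ and $c_1(E)=(2\mathtt g-2)\tr(ic)$. Then $\mathcal T$ is
in bijection with $\mathcal H_c/U(n)$.}

\medskip

No sign is imposed on $K$ in Theorem B, and the bijection we construct is
the one in \cite{P1}. The known proofs have an analytic half and a
geometric half, and we simplify both.

The analytic half produces a smooth frame of $\pi^*E$ which is parallel
along the flow. Liv\v sic's argument \cite{L} quickly gives a Lipschitz
frame, and the hard part is smoothness. For this,
\cite{P1,P2,P3} quote Ni\c tic\u a and T\"or\"ok \cite{NT}. That
approach proves smoothness along the stable and unstable foliations, and
then needs a regularity theorem for non-smooth foliations such as
Journ\'e's lemma \cite{J}. The other approach is microlocal. It was begun
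by Guillarmou \cite{G} with anisotropic Sobolev spaces, and Guedes
Bonthonneau and Lefeuvre \cite{BL} treat bundles by radial source
estimates and propagation of singularities; see also \cite{CL}. We need
neither approach. We average a power $Q$ of the Laplacian over two times
of the flow. Hyperbolicity makes the average larger than $Q$, while
convexity says that averaging cannot increase a certain energy of an
invariant section. The resulting inequality (\ref{eq:key}) doubles the
number of derivatives of the section. I have not found this argument in
the literature. It uses the invariant volume and unitarity, so it is less
general than \cite{NT,BL}.

The geometric half of \cite{P1} transfers the connection to a
Levi-Civita model and derives (\ref{eq:pde}) from two curvature
equations. For the converse it builds a connection form on $SM$ and
checks, by two further calculations, that the form descends to $M$. The
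later accounts \cite{P2,P3}, written for the trivial bundle, refer back
to these calculations. Here the identity (\ref{eq:comm}) gives both
directions at once, on any bundle.

Section \ref{sec:livsic} contains the analytic half and Section
\ref{sec:B} the geometric half. Section \ref{sec:A} is needed only for
Theorem A. No lemma of \cite{P1} and no form of the Liv\v sic theorem is
assumed. The textbook facts that we use are stated where they are needed.

\section{The Liv\v sic theorem for transparent connections}
\label{sec:livsic}

Give $SM$ the metric in which $X,H,V$ are orthonormal. All three fields
preserve its volume. The Anosov hypothesis on the geodesic flow $\phi_t$
provides a continuous invariant splitting
$T(SM)=\R X\oplus E^s\oplus E^u$, such that $d\phi_t|_{E^s}$ and
$d\phi_{-t}|_{E^u}$ decay exponentially and uniformly as $t\to+\infty$.

Given a unitary connection $\nabla$ on $E$, we write $\XX,\HH,\VV$ for the
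covariant derivatives of $\pi^*\nabla$ along $X,H,V$. They are
skew-symmetric on $L^2(SM,\pi^*E)$. The operator $\VV$ does not depend on
$\nabla$: it differentiates $s(x,e^{i\theta}v)\in E_x$ in $\theta$.
Recall that $[V,H]=-X$ and $[X,H]=KV$. As the curvature of $\pi^*\nabla$
is $\pi^*F_\nabla$, we have
\begin{equation}
[\VV,\XX]=\HH,\qquad [\VV,\HH]=-\XX,\qquad
[\XX,\HH]=K\VV+\star F_\nabla.
\label{eq:structure}
\end{equation}

For $z\in SM$ let $P(z,t)$ be parallel transport along the orbit from $z$
to $\phi_tz$. Then $(U_ts)(z):=P(z,t)^{-1}s(\phi_tz)$ is a unitary group
on $L^2(SM,\pi^*E)$ with generator $\XX$. A section is {\it invariant} if
it is fixed by every $U_t$; for smooth $s$ this says $\XX s=0$. A
{\it frame} is a family of unitary maps $u(x,v):\C^n\to E_x$ defined on
all of $SM$, and smooth unless we say otherwise. It is invariant if its
$n$ columns are.

\begin{Theorem}
A unitary connection is transparent if and only if it has an invariant
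frame. Such a frame is unique up to $u\mapsto uq$ with $q\in U(n)$
constant.
\label{thm:livsic}
\end{Theorem}

\subsection{A Lipschitz frame}
This step is Liv\v sic's argument \cite{L}, written for a bundle. It uses
two standard properties of a volume preserving Anosov flow \cite{FH}. The
first is that some forward orbit is dense. The second is the closing
lemma: there are $C,\nu,\delta_0,T_0>0$ such that, whenever $T\geq T_0$
and $\delta:=d(z,\phi_Tz)\leq\delta_0$, there are $p$ and $T'$ with
$\phi_{T'}p=p$, $|T-T'|\leq C\delta$ and
\begin{equation}
d(\phi_tz,\phi_tp)\leq C\delta\,e^{-\nu\min(t,T-t)},\qquad 0\leq t\leq T.
\label{eq:closing}
\end{equation}

\begin{Lemma}
A transparent connection has an invariant Lipschitz frame.
\label{lem:lip}
\end{Lemma}

\begin{proof}
Embed $E$ isometrically in some $M\times\C^N$, so that vectors in
different fibres can be compared. Transport along a path of length
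$O(\delta)$ moves unit vectors by $O(\delta)$. Define $u$ on a dense
forward orbit by transporting one unitary basis.

Let $z$ and $z'=\phi_Tz$ lie on this orbit, with $T\geq T_0$ and
$\delta=d(z,z')$ small. Take $p$ as above and join $\phi_tz$ to $\phi_tp$
by the shortest segment. By (\ref{eq:closing}), these segments sweep out
a rectangle of area $O(\delta)$, uniformly in $T$. The holonomy of a
unitary connection around a rectangle differs from $\Id$ by at most the
area times the supremum of the curvature, so here by $O(\delta)$. Two
sides of the rectangle have length $O(\delta)$. By transparency, the
transport along a third is $P(p,T)=P(p,T-T')$, which is again transport
along a path of length $O(\delta)$. Hence the transport $P(z,T)$ along
the fourth side moves unit vectors by $O(\delta)$, that is,
\[|u(z)-u(z')|\leq C'd(z,z').\]

As $u$ is bounded, we may drop the condition that $\delta$ be small. We
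may also drop $T\geq T_0$: compare both $z$ and $z'$ with much later
points of the orbit which tend to $z$. So $u$ has a Lipschitz extension
to $SM$, and by continuity this extension is an invariant frame.
\end{proof}

\subsection{Smoothness by convexity}
Let $W^k$ be the space of sections of $\pi^*E$ with $k$ derivatives in
$L^2$. Inequalities between operators refer to their quadratic forms on
smooth sections. We use three classical facts \cite{T} about a symmetric
differential operator $B$ of order $2k$ whose principal symbol is
positive definite off the zero section. It is bounded below (G\aa rding's
inequality); $L^2$ has an orthonormal basis of smooth eigensections of
$B$; and $s,Bs\in L^2$ implies $s\in W^{2k}$.

Fix $k\geq1$ and $s\in W^k$. For $\eps>0$ and a differential operator
$B\geq0$ of order $2k$, set
\begin{equation}
J_\eps(B):=\sup_{\tau\in C^\infty}
\big\{2\re\langle s,B\tau\rangle-\|\tau\|^2
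-\eps\langle B\tau,\tau\rangle\big\}.
\label{eq:sup}
\end{equation}
This is a regularization of $\|Bs\|^2$. It is {\it convex} in $B$, being
a supremum of affine functions. A second formula shows that it is also
monotone in the pair $(B,B^2)$.

\begin{Lemma}
Suppose that $B$ is moreover elliptic. Let $\lambda_j$ be its eigenvalues
and $\hat s_j$ the coefficients of $s$ in an orthonormal eigenbasis. Then
$J_\eps(B)$ is finite and
\[J_\eps(B)=\sum_j\frac{\lambda_j^2|\hat s_j|^2}{1+\eps\lambda_j}
=\inf_{\sigma\in C^\infty}\big\{\|B\sigma\|^2
+\eps^{-1}\langle B(s-\sigma),s-\sigma\rangle\big\}.\]
\label{lem:var}
\end{Lemma}

\begin{proof}
The form $\langle Bw,w\rangle=\sum\lambda_j|\hat w_j|^2$ extends
continuously to $W^k$. In particular the series in the statement is at
most $\eps^{-1}\langle Bs,s\rangle<\infty$. In the eigenbasis both
extremal problems split into scalar ones, and for $\lambda\geq0$ and
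$\zeta\in\C$ completing the square gives
\begin{align*}
\frac{\lambda^2|\zeta|^2}{1+\eps\lambda}
&=\max_{\tau\in\C}\big\{2\lambda\re(\zeta\bar\tau)
-(1+\eps\lambda)|\tau|^2\big\}\\
&=\min_{\sigma\in\C}\big\{\lambda^2|\sigma|^2
+\eps^{-1}\lambda|\zeta-\sigma|^2\big\}.
\end{align*}
Both extrema are approached by finite sums of eigensections, which are
smooth.
\end{proof}

\begin{Proposition}
If $s\in W^k$ is invariant and $k\geq1$, then $s\in W^{2k}$.
\label{prop:double}
\end{Proposition}

\begin{proof}
For a covector $\xi$ at $z$, put $\xi_t:=\xi\circ d\phi_{-t}$, a covector
at $\phi_tz$. We claim that there are $T,R>0$ such that
\begin{equation}
\max\big(|\xi_T|,\,|\xi_{-T}|,\,R|\xi(X)|\big)\geq2|\xi|
\quad\text{for all }\xi.
\label{eq:expand}
\end{equation}
Let $|\xi|=1$ and suppose first that $\xi(X)=0$. By continuity of the
splitting, $|\xi(e)|\geq\kappa$ for some unit vector $e$ in $E^s$ or
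$E^u$, where $\kappa>0$ is independent of $\xi$. For a large $T$, also
independent of $\xi$, one of the vectors $d\phi_{\pm T}e$ is shorter than
$\kappa/2$. Since $\xi(e)=\xi_t(d\phi_te)$, one of $|\xi_{\pm T}|$
exceeds $2$. Thus $\xi(X)$ has no zero on the compact set of unit
covectors with $|\xi_T|,|\xi_{-T}|\leq2$, and (\ref{eq:expand}) holds for
large $R$.

Consider the non-negative differential operators
\[Q:=(-\XX^2-\HH^2-\VV^2)^k,\qquad Q_t:=U_tQU_{-t},\qquad
Z:=(iR\,\XX)^{2k}.\]
Their principal symbols are the scalars $|\xi|^{2k}$, $|\xi_t|^{2k}$ and
$(R\,\xi(X))^{2k}$. By (\ref{eq:expand}), the symbol of
$L_0:=\frac13(Q_T+Q_{-T}+Z)$ is at least $\frac43|\xi|^{2k}$. So $L_0-Q$
and $L_0^2-Q^2$ are bounded below, by G\aa rding's inequality. Since
$L_0\geq0$, for a large constant $b$ the operator $L:=L_0+b/3$ satisfies
\[L\geq Q,\qquad L^2\geq L_0^2+b^2/9\geq Q^2.\]
The first inequality extends to $W^k$ by density, and the infimum in
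Lemma \ref{lem:var} gives $J_\eps(Q)\leq J_\eps(L)$ for every $\eps$.

We now use the invariance of $s$. Replacing $\tau$ by $U_t\tau$ in
(\ref{eq:sup}) shows that $J_\eps(Q_t)=J_\eps(Q)$. Also
$\langle s,\XX\tau\rangle=0$ for all smooth $\tau$, hence
$\langle s,Z\tau\rangle=0$ and
\[J_\eps(Z+b)\leq\sup_\tau\big\{2b\re\langle s,\tau\rangle
-\|\tau\|^2\big\}=b^2\|s\|^2.\]
But $L$ is the mean of $Q_T$, $Q_{-T}$ and $Z+b$. By convexity,
\begin{equation}
J_\eps(Q)\leq J_\eps(L)\leq\tfrac23J_\eps(Q)+\tfrac13b^2\|s\|^2.
\label{eq:key}
\end{equation}
As $J_\eps(Q)$ is finite, it is at most $b^2\|s\|^2$. Letting $\eps\to0$
in the series of Lemma \ref{lem:var}, we get $Qs\in L^2$, and so
$s\in W^{2k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:livsic}]
If $\nabla$ is transparent, the columns of the frame in Lemma
\ref{lem:lip} belong to $W^1$. By Proposition \ref{prop:double} they
belong to $W^2,W^4,\dots$, so they are smooth. Conversely, if $u$ is an
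invariant frame and $\phi_Tz=z$, then $P(z,T)u(z)=u(z)$, so
$P(z,T)=\Id$. Finally, for two invariant frames $u$ and $u'$, the matrix
$u^{-1}u'$ is constant along a dense orbit, and hence constant.
\end{proof}

\begin{Remark}{\rm
The ingredients of this subsection have precedents. De la Llave, Marco
and Moriy\'on \cite{LMM} already used elliptic operators for Liv\v sic
regularity, but theirs are built from the invariant foliations and have
rough coefficients. The growth of covectors in (\ref{eq:expand}) also
underlies the escape functions of the microlocal theory \cite{FS}. The
infimum in Lemma \ref{lem:var} is a quadratic version of Peetre's
$K$-functional, and the convexity of $J_\eps$ is the familiar operator
convexity of $\lambda^2/(1+\eps\lambda)$.}
\end{Remark}

\section{Fourier analysis and local uniqueness}
\label{sec:A}

Expand a smooth section of $\pi^*E$ along the fibres as
$s=\sum_{m\in\Z}s_m$, where $\VV s_m=im\,s_m$. As in \cite{P1}, we use
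the operators $\eta_\pm:=\frac12(\XX\mp i\HH)$ of Guillemin and Kazhdan
\cite{GK}. By (\ref{eq:structure}), $\eta_\pm$ sends mode $m$ to mode
$m\pm1$, and $[\eta_+,\eta_-]=\frac i2(K\VV+\star F_\nabla)$. Since
$\eta_\pm^*=-\eta_\mp$, every smooth section $w$ satisfies
\begin{equation}
\|\eta_+w\|^2-\|\eta_-w\|^2=\langle[\eta_+,\eta_-]w,w\rangle
=\frac12\sum_m\langle(i\star F_\nabla-mK)w_m,w_m\rangle.
\label{eq:energy}
\end{equation}
In \cite{P1} this identity is iterated from mode to mode. We apply it
once to a whole tail of the series, a device taken from \cite{PSU}; see
also \cite{GPSU}.

\begin{Proposition}
Assume $K<0$, and let $l\geq1$ be an integer such that
$\pm i\star F_\nabla-lK\,\Id>0$ everywhere. If $s$ is smooth and
$\XX s=0$, then $s_m=0$ for $|m|\geq l$.
\label{prop:degree}
\end{Proposition}

\begin{proof}
Let $w=\sum_{m\geq l}s_m$. The section $\XX w=-\XX(s-w)$ has only modes
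$\leq l$, while $\eta_+w$ has only modes $>l$. By Pythagoras,
\[\|\eta_-w\|^2=\|\XX w-\eta_+w\|^2\geq\|\eta_+w\|^2.\]
The right side of (\ref{eq:energy}) is positive unless $w=0$, so $w=0$.
For $w=\sum_{m\leq-l}s_m$ the same reasoning gives
$\|\eta_+w\|\geq\|\eta_-w\|$, and now the right side of
(\ref{eq:energy}) is negative unless $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take an invariant frame $u$. By Proposition \ref{prop:degree} with $l=1$,
it depends only on $x$. Then $\nabla_vu=(\XX u)(x,v)=0$ for every unit
vector $v$, so $u$ is a parallel unitary trivialization over $M$.
\end{proof}

\begin{Remark}{\rm
Given unitary connections $\nabla^1,\nabla^2$ on $E$, equip
$\mathrm{End}\,E$ with the connection
$\alpha\mapsto\nabla^2\circ\alpha-\alpha\circ\nabla^1$. Proposition
\ref{prop:degree} then becomes the finite degree theorem
\cite[Theorem 5.1]{P1}, with the same bound.}
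\end{Remark}

\section{Proof of Theorem B}
\label{sec:B}

We shall present $\mathcal T$ and $\mathcal H_c/U(n)$ as the same
quotient of a set of frames. The gauge group $\mathcal G$ of $E$ acts on
frames from the left and $U(n)$ acts from the right. For the trivial
bundle, these two ambiguities are pointed out in \cite[Section 3]{P2},
together with the description of $1$-forms used in Lemma \ref{lem:X}.

\subsection{Frames and the vertical derivative}
To a frame $u$ we attach the function
$f_u:=u^{-1}\VV(u):SM\to\mathfrak u(n)$, where $\VV$ acts column by
column. By the Leibniz rule, for any smooth $w:SM\to U(n)$,
\begin{equation}
u^{-1}\circ\VV\circ u=V+f_u,\qquad f_{uw}=w^{-1}V(w)+w^{-1}f_uw.
\label{eq:fu}
\end{equation}

\begin{Lemma}
The image of $u\mapsto f_u$ is the set of functions $V$-cohomologous to
$c$, and its fibres are the orbits of $\mathcal G$.
\label{lem:V}
\end{Lemma}

\begin{proof}
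Write $c=q\,\mathrm{diag}(ik_1,\dots,ik_n)\,q^{-1}$ with $q\in U(n)$ and
$k_j\in\Z$, and regard $TM$ as a complex line bundle. The bundle
$\bigoplus_j(TM)^{\otimes k_j}$ has first Chern class
$(2-2\mathtt g)\sum k_j=c_1(E)$. Hermitian bundles over $M$ are
determined by their rank and first Chern class, so we may identify it
with $E$. The unit section $v^{\otimes k}$ of $\pi^*(TM)^{\otimes k}$
satisfies $\VV v^{\otimes k}=ik\,v^{\otimes k}$ for every $k\in\Z$. Hence
the frame $u_0:=\mathrm{diag}(v^{\otimes k_1},\dots,v^{\otimes k_n})q^{-1}$
has $f_{u_0}=c$. The frames are exactly the products $u_0w$, so
(\ref{eq:fu}) identifies the image.

Again by (\ref{eq:fu}), $f_u=f_{u'}$ if and only if $u'u^{-1}$ commutes
with $\VV$. This says that $u'u^{-1}$ is independent of $v$, that is,
$u'u^{-1}\in\mathcal G$.
\end{proof}

\subsection{The correspondence}
The next lemma accounts for the PDE. Identity (\ref{eq:comm}) is an
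operator form of the remark in \cite{P3} that (\ref{eq:pde}) is the
vanishing of a curvature component.

\begin{Lemma}
A frame $u$ is invariant for some unitary connection on $E$ if and only
if $f_u$ solves {\rm(\ref{eq:pde})}. The connection is then unique.
\label{lem:X}
\end{Lemma}

\begin{proof}
Fix any unitary connection $\nabla$, with its operator $\XX$, and put
\[D:=u\circ X\circ u^{-1}=\XX+a,\qquad a:=-\XX(u)u^{-1}.\]
Each $a(x,v)$ is a skew-Hermitian endomorphism of $E_x$. The frame $u$ is
invariant for $\nabla+A$ precisely when $A_x(v)=a(x,v)$ on $SM$. At most
one $1$-form $A$ has this property. One exists if and only if
$a(x,e^{i\theta}v)$ is a linear combination of $\cos\theta$ and
$\sin\theta$ on each fibre, that is, $\partial_\theta^2a+a=0$. Since
$[\VV,[\VV,\XX]]+\XX=0$ by (\ref{eq:structure}), we have
\[\partial_\theta^2a+a=[\VV,[\VV,D]]+D.\]
Conjugation by $u$ turns $D$ into $X$ and $\VV$ into $V+f$, where
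$f=f_u$. Therefore
\begin{equation}
\begin{split}
u^{-1}(\partial_\theta^2a+a)u&=[V+f,[V+f,X]]+X\\
&=[V+f,\,H-X(f)]+X\\
&=[X(f),f]-H(f)-VX(f),
\end{split}
\label{eq:comm}
\end{equation}
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\mathcal F$ be the set of frames $u$ such that $f_u$ solves
(\ref{eq:pde}). It is preserved by $\mathcal G$ and $U(n)$, because
$f_{ruq}=q^{-1}f_uq$ for $r\in\mathcal G$ and $q\in U(n)$. By Lemma
\ref{lem:V}, the map $u\mapsto f_u$ identifies
$\mathcal G\backslash\mathcal F$ with $\mathcal H_c$, and the action of
$U(n)$ becomes conjugation.

For $u\in\mathcal F$ let $\nabla^u$ be the connection given by Lemma
\ref{lem:X}. By that lemma and Theorem \ref{thm:livsic}, the map
$u\mapsto\nabla^u$ identifies $\mathcal F/U(n)$ with the set of
transparent connections. Uniqueness gives
$\nabla^{ru}=r\circ\nabla^u\circ r^{-1}$, so $\mathcal G$ acts there by
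gauge transformations. Hence
\[\mathcal T\;\cong\;\mathcal G\backslash\mathcal F/U(n)
\;\cong\;\mathcal H_c/U(n).\qedhere\]
\end{proof}

\end{document}
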